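\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Between Sobolev and Poincar\'e without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\begin{document}
\maketitle

\begin{abstract}
Fix $a\in[0,1]$ and put $r=2/(2-a)$. Let $\mu$ be a log-concave probability
measure on $\R^n$, invariant under changes of signs of the coordinates, such
that $(E_\mu|\langle x,\theta\rangle|^k)^{1/k}\le b\,k^{1/r}|\theta|$ for all
$\theta$ and all $k\ge1$. We show that for every $p\in[1,2)$ and every smooth $f$
\[
E_\mu f^2-(E_\mu|f|^p)^{2/p}\le Kb^2(2-p)^aE_\mu|\nabla f|^2,
\]
where $K$ is universal. The moment condition is also necessary. For the product
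measure with density proportional to $\exp(-\sum|x_i|^r)$ this is the theorem of
Lata{\l}a and Oleszkiewicz. More precisely, we determine the best constant for
each single $p$, up to a universal factor. For centered log-concave measures
without any symmetry we obtain the same inequality with an extra factor
$\log^a(n+1)$.
\end{abstract}

\bigskip

We first fix the terminology. Throughout,
\[
p\in[1,2),\qquad \eps=2-p,\qquad q=1/\eps .
\]
All measures on $\R^n$ have densities, $\|\cdot\|_k$ is the norm of $L^k(\mu)$,
and $\cE(f)=E_\mu|\nabla f|^2$. The letters $K$ and $c$ denote positive universal
constants, and $K_\eta$ denotes a constant depending only on $\eta$. Their values
may change from line to line.

\begin{df}
Put $Var(p)_\mu(f)=\|f\|_2^2-\|f\|_p^2$, and let $C_p$ be the least constant such
that $Var(p)_\mu(f)\le C_p\,\cE(f)$ for all locally Lipschitz $f\in L^2(\mu)$. As
in \cite{LO}, we say that $\mu$ satisfies $I(a)$ with constant $C$ if
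$C_p\le C(2-p)^a$ for all $p\in[1,2)$.

For $s\ge1$ let $D(s)$ be the least constant such that $\|f\|_2^2\le D(s)\cE(f)$
for all bounded locally Lipschitz $f$ with $\mu(f\ne0)\le e^{-s}$.
\end{df}

Thus $C_1$ is the Poincar\'e constant, $C_p\le C_1$ and $D(s)\le2C_1$.

\begin{df}
For a log-concave random vector $X$ with law $\mu$ and for $k,s\ge1$ put
\[
\sigma(k)=\sup_{|\theta|=1}\|\langle X-EX,\theta\rangle\|_k,\qquad
\beta(s)=\sup_{1\le k\le s}\frac{\sigma(k)}{\sqrt k},
\]
\[
u(s)=\frac{\beta(s)^2}{s},\qquad \omega(s)=\sqrt s\,\beta(s)=s\sqrt{u(s)}.
\]
A measure or a function is called unconditional if it is invariant under all
changes of signs of the coordinates.
\end{df}

Borell's lemma gives $\sigma(l)\le K(l/k)\sigma(k)$ for $l\ge k\ge1$. Hence
\begin{equation}\label{mono}
\sigma(s)\le\omega(s),\qquad u(t)\le Ku(s)\quad\mbox{for }t\ge s\ge1 .
\end{equation}

\begin{lem}\label{herbst}
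If $h$ is $1$-Lipschitz and $1\le k\le q$, then
$\|h-E_\mu h\|_k\le2\sqrt{kqC_p}$. In particular $C_p\ge u(q)/4$.
\end{lem}

{\bf Proof.} The proof of Theorem 1 in \cite{LO} shows, using only one value of
$p$, that
\[
E_\mu e^{\lambda(h-E_\mu h)}\le(1-C_p\lambda^2/4)^{-2q}
\quad\mbox{whenever } C_p\lambda^2<4 .
\]
For $\lambda^2=k/(qC_p)$ the right-hand side is at most $e^k$. Now use
$|t|^k\le(k/e)^k(e^t+e^{-t})$. The last assertion follows by taking $h$ linear.
$\Box$

\begin{lem}\label{G}
\begin{itemize}
\item[(a)] $C_p\le K\eps C_1+K\sup_{j\in\mathbb N}\min(1,\eps j)D(j)$.
\item[(b)] Let $\eps\le\eta\le1$ and $\alpha=\eta e^{-2-2/\eta}$. For any
probability measure $\nu$, any $g\in L^2(\nu)$ and any event $F$ with
$\nu(F)\le\alpha$,
\[
E_\nu g^2\one_F\le\eta E_\nu g^2+2\eta q\,Var(p)_\nu(g).
\]
\end{itemize}
\end{lem}

{\bf Proof.} Let $G(t)=t^2-\frac2pt^p+\frac\eps p$, which is non-negative for
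$t\ge0$. If $f\ge0$ and $\|f\|_p=1$, then $Var(p)_\mu(f)=E_\mu G(f)$.

(a) Take such an $f$. We have $G(1)=G'(1)=0$ and $G''\le6\eps$ on $(0,e^2]$.
Also $E_\mu(f-1)^2\le2Var_\mu(f)$, because $\|f\|_1\le1\le\|f\|_2$. So the set
$\{f\le e^2\}$ contributes at most $6\eps C_1\cE(f)$ to $E_\mu G(f)$.

For $t\ge1$ we have $G(t)\le t^2\min(1,\eps\log t)$. For $j\ge1$ the function
$f_j=\min(f,e^{j+1})-\min(f,e^j)$ satisfies $\mu(f_j\ne0)\le e^{-j}$, and
$f\le Kf_j$ on $\{e^{j+1}<f\le e^{j+2}\}$. This set therefore contributes at most
$K\min(1,\eps j)D(j)\cE(f_j)$. Finally $\sum_j\cE(f_j)\le\cE(f)$.

(b) Assume that $g\ge0$ and $E_\nu g^p=1$, and put $T=e^{1+1/\eta}$. Since
$2/p\le e^\eps$, for $t>T$ we have
$G(t)\ge t^2(1-e^{-\eps/\eta})\ge\eps t^2/(2\eta)$. Hence
$E_\nu g^2\one_{\{g>T\}}\le2\eta q\,Var(p)_\nu(g)$, while
$E_\nu g^2\one_{F\cap\{g\le T\}}\le T^2\alpha=\eta\le\eta E_\nu g^2$. $\Box$

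\bigskip

Part (a) is the usual truncation argument, cf.\ \cite{BCR}. We will combine it
with the following consequence of (\ref{mono}):
\begin{equation}\label{sup}
\sup_{j\ge1}\min(1,\eps j)\,u(j)\le Ku(q).
\end{equation}

By Lemma \ref{herbst}, the inequality $I(a)$ forces the moments $\sigma(k)$ to
grow at most like $k^{1/r}$, where $r=2/(2-a)$. Lata{\l}a and Oleszkiewicz
\cite{LO} proved $I(a)$, with a universal constant, for the measure $\mu_r^n$
with density proportional to $\exp(-\sum|x_i|^r)$. Their proof rests on
tensorization, and so do the later dimension-free results built on
one-dimensional criteria \cite{BCR}. Some non-product measures can be reached by
transport from a product, see \cite{KM,LW}.

For a general log-concave measure, a result of Barthe reported in \cite{LO} gives
$I(a)$ with a constant depending on the dimension. Bizeul \cite{Bi} raised the
question whether the tails of linear functionals control those of all Lipschitz
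functions. His estimate, combined with \cite{M}, gives $I(a)$ with a loss of
$n^a$. The two extreme cases were settled in 2026. The case $a=0$ is the
Kannan--Lov\'asz--Simonovits conjecture, proved for unconditional measures by
Mikulincer and Zadik \cite{MZ} and then in general, see \cite{BKL} and the
references there. The case $a=1$ was proved in \cite{OA}. As far as we know, the
range $0<a<1$ has remained open, even for unconditional measures. Our main result
settles it for that class. Its proof does not use either of the extreme cases.

\begin{thm}\label{main}
For every unconditional log-concave probability measure $\mu$ on $\R^n$ and every
$p\in[1,2)$,
\[
\frac14\,u(q)\le C_p\le K\,u(q),\qquad\mbox{where}\quad
u(q)=(2-p)\sup_{1\le k\le1/(2-p)}\frac{\sigma(k)^2}{k}.
\]
\end{thm}

\begin{cor}\label{Ia}
Let $a\in[0,1]$, $r=2/(2-a)$ and $b=\sup_{k\ge1}k^{-1/r}\sigma(k)$. If $\mu$ is
unconditional and log-concave, then its best constant in $I(a)$ lies between
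$b^2/4$ and $Kb^2$.
\end{cor}

{\bf Proof.} We have $\sigma(q)^2/q^2\le u(q)\le b^2q^{-a}$, so
$\sup_{q\ge1}q^au(q)=b^2$. $\Box$

\bigskip

The measure $\mu_r^n$ has $b\le K$ by \cite{GK}, so Corollary \ref{Ia} contains
Theorem 2 of \cite{LO}. By Theorem 1 of that paper it also yields
$\mu(h-E_\mu h\ge bt)\le2e^{-ct^r}$ for all $1$-Lipschitz $h$ and all $t\ge0$.

Call $\mu$ {\em regular} if its density is $e^{-V}$, where $V$ is smooth and
$\delta\,Id\le\nabla^2V\le\delta^{-1}Id$ for some $\delta>0$. It suffices to prove
our upper bounds for regular measures. Indeed, convolve $\mu$ with
${\cal N}(0,\delta\,Id)$, multiply by $e^{-\delta|x|^2/2}$, normalize, and let
$\delta\to0$. This preserves unconditionality, the measures converge weakly, and
$\beta(q)$ converges for each $q$.

We recall some standard facts about a regular $\mu$, see \cite{BGL}. It satisfies
a logarithmic Sobolev inequality. The Sobolev space $H^1=H^1(\mu)$ embeds
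compactly in $L^2(\mu)$, and $C_c^\infty$ is dense in it. Let
$L=\Delta-\nabla V\cdot\nabla$. If $f\in H^1$ and $Lf\in L^2(\mu)$, then
$\partial_if\in H^1$, and Bochner's formula gives
\begin{equation}\label{bochner}
\sum_i\cE(\partial_if)\le\|Lf\|_2^2 .
\end{equation}

\begin{df}
Let $\mu$ be regular, unconditional and log-concave. Put $B=\sup_pC_p/u(q)$. For
an integer $q\ge2$ and $p=2-1/q$, let $A_q$ be the least constant such that
\begin{equation}\label{def}
\|f\|_2^2\le A_q\,\cE(f)+20\|f\|_p^2\quad\mbox{for all unconditional }f\in H^1.
\end{equation}
\end{df}

The logarithmic Sobolev inequality implies $I(1)$ (see \cite{LO}), so $B<\infty$.
Moreover $0<A_q\le C_1$; for the first inequality, test (\ref{def}) on a function
with a small support. Theorem \ref{main} rests on two statements about such
measures.

\begin{prop}\label{signs}
For every integer $q\ge2$,
\[
D(12q)\le K(A_q+u(q))\quad\mbox{and}\quad C_1\le K(A_q+q^2u(q)).
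\]
\end{prop}

\begin{prop}\label{core}
For every $\eta\in(0,1/2]$ and every integer $q\ge1/\eta$,
\[
A_q\le(K_\eta+K\eta B)\,u(q).
\]
\end{prop}

{\bf Proof of Theorem \ref{main}.} The lower bound is contained in Lemma
\ref{herbst}. For the upper bound let $\mu$ be regular, fix $\eta\in(0,1/2]$ and
put $q_0=\lceil1/\eta\rceil$.

For $j\ge12q_0$ apply both propositions with $q=\lfloor j/12\rfloor$. Since
$u(q)\le24u(j)$, we get
\[
D(j)\le(K_\eta+K\eta B)\,u(j).
\]
The propositions with $q=q_0$ give $C_1\le(K_\eta+K\eta B)u(q_0)$. For
$1\le j<12q_0$ we have $D(j)\le2C_1$ and $u(q_0)\le Ku(j)$. So the displayed bound
holds for all $j\ge1$, and also $C_1\le(K_\eta+K\eta B)u(1)$.

Lemma \ref{G}(a) and (\ref{sup}) now give $B\le K_\eta+K\eta B$. Choose $\eta$ so
that $K\eta\le1/2$. As $B$ is finite, it is bounded by a universal constant.
$\Box$

\bigskip

We turn to the propositions. For $S\subset\{1,\ldots,n\}$ write
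$x_S=(x_i)_{i\in S}$. Part (c) of the next lemma comes from Bobkov and Nazarov
\cite{BN}.

\begin{lem}\label{elem}
Let $\mu$ be regular, unconditional and log-concave.
\begin{itemize}
\item[(a)] If $k\ge\max(1,|S|)$, then $\mu(|x_S|>10e\,\sigma(k))\le e^{-k}$.
\item[(b)] If $g$ is odd in $x_i$, and is locally Lipschitz or belongs to $H^1$,
then $E_\mu(g/x_i)^2\le4E_\mu(\partial_ig)^2$.
\item[(c)] If $t>0$ and $N(x)=\#\{i\in S:|x_i|>t\}$, then
$\log E_\mu e^N\le2|S|e^{-t/(2\sigma(2))}$.
\end{itemize}
\end{lem}

{\bf Proof.} (a) The unit sphere of $\R^S$ has a $1/2$-net with at most $5^{|S|}$
points. Hence $\|\,|x_S|\,\|_k\le10\sigma(k)$, and Markov's inequality applies.

(b) On each line parallel to the $i$-th axis the density of $\mu$ is even and
non-increasing in $|x_i|$. It is therefore a mixture of indicators of symmetric
intervals. Apply the classical Hardy inequality on each of them.

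(c) For $P\subset S$ the function
\[
\Theta(t)=\mu(|x_i|\ge t\mbox{ for all }i\in P)
=2^{|P|}\mu(x_i\ge t\mbox{ for all }i\in P)
\]
is log-concave on $[0,\infty)$, with $\Theta(0)=1$ and
$\Theta'(0)=-2\sum_{i\in P}\rho_i(0)$. Here $\rho_i$ is the density of $x_i$, and
$\rho_i(0)=\max\rho_i\ge1/(\sqrt{12}\,\sigma(2))$. So
$\Theta(t)\le e^{-|P|t/(2\sigma(2))}$. Now expand
$e^N=\prod_{i\in S}(1+(e-1)\one_{\{|x_i|>t\}})$. $\Box$

\bigskip

{\bf Proof of Proposition \ref{signs}.} Let $\xi$ be uniformly distributed on
$\{-1,1\}^n$, and write $\xi x=(\xi_ix_i)_i$. For $f\in H^1$ put
$f_P(x)=E_\xi[f(\xi x)\prod_{i\in P}\xi_i]$. This function is odd in the variables
indexed by $P$ and even in the others. The decomposition $f=\sum_Pf_P$ is
orthogonal both in $L^2(\mu)$ and for $\cE$.

Let $g=f_P$, and let $S\subset P$ satisfy $1\le|S|\le q$. Put
$t=10e\,\sigma(10q)\le K\omega(q)$. Since
$\sum_{i\in S}x_i^{-2}\ge|S|^2/|x_S|^2$, Lemma \ref{elem}(b) gives
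\[
E_\mu g^2\one_{\{|x_S|\le t\}}\le4t^2|S|^{-2}\cE(g).
\]
We have $1/p-1/2\ge1/(4q)$, so H\"older's inequality and Lemma \ref{elem}(a) give
$\|g\one_{\{|x_S|>t\}}\|_p\le e^{-5/2}\|g\|_2$. Thus
$\|g\|_p^2\le8t^2|S|^{-2}\cE(g)+2e^{-5}\|g\|_2^2$. Apply (\ref{def}) to the
unconditional function $|g|$. As $40e^{-5}<1/2$, we obtain
\begin{equation}\label{odd}
\|f_P\|_2^2\le K\Big(A_q+\frac{q^2u(q)}{|S|^2}\Big)\cE(f_P).
\end{equation}

Next let $\bar f(x)=(E_\xi|f(\xi x)|^p)^{1/p}$. This function is unconditional,
$\|\bar f\|_p=\|f\|_p$ and $\cE(\bar f)\le\cE(f)$. Bonami's inequality \cite{Bo}
says that $\sum_P(p-1)^{|P|}f_P^2\le\bar f^2$ pointwise, and $(p-1)^q\ge1/4$. So
by (\ref{def})
\[
\sum_{|P|\le q}\|f_P\|_2^2\le4A_q\cE(f)+80\|f\|_p^2 .
\]
For $|P|>q$ use (\ref{odd}) with $|S|=q$. Altogether
\[
\|f\|_2^2\le K(A_q+u(q))\cE(f)+80\|f\|_p^2 .
\]
If $\mu(f\ne0)\le e^{-12q}$, then $\|f\|_p^2\le e^{-6}\|f\|_2^2$. Since
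$80e^{-6}<1/2$, the first assertion follows.

For the second one we argue as in \cite{Kl,BC}. By (\ref{odd}) with $|S|=1$, we
have $\|f_P\|_2^2\le M\cE(f_P)$ for all $P\ne\emptyset$, where
$M=K(A_q+q^2u(q))$. Let $f$ be an eigenfunction of $-L$ with eigenvalue
$\lambda=1/C_1$. We may assume that $f=f_P$ for some $P$. If $P\ne\emptyset$, then
$C_1\le M$ at once. If $P=\emptyset$, then $\partial_if$ is odd in $x_i$ and even
in the other variables, and (\ref{bochner}) gives
\[
\lambda\|f\|_2^2=\sum_i\|\partial_if\|_2^2\le M\sum_i\cE(\partial_if)
\le M\lambda^2\|f\|_2^2 .
\]
Again $C_1\le M$. $\Box$

\bigskip

To prove Proposition \ref{core} we study an extremal function $\psi$ of
(\ref{def}). The method of extremal functions goes back to Rothaus \cite{R}. The
slow variation of their logarithmic gradient, expressed here by (\ref{slow}), is
also the starting point of \cite{OA}. What replaces tensorization is the
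observation that each $|\partial_i\psi|$ is again admissible in (\ref{def}). This
gives (\ref{rh}), which prevents the partial derivatives of $\log\psi$ from
concentrating on rare events.

\begin{lem}\label{extremal}
Let $q\ge2$ be an integer and $A=A_q$. There is an unconditional $C^2$ function
$\psi\ge0$, smooth on $\{\psi>0\}$, such that $d\nu=\psi^pd\mu$ is a probability
measure with the following properties. On $\{\psi>0\}$ put $\phi=\log\psi$ and
$v=\nabla\phi$, and let $J=E_\nu|v|^2$. Then
\begin{equation}\label{size}
J\le2/A,\qquad\nu(\phi>2q)\ge1/2,
\end{equation}
\begin{equation}\label{rh}
\sum_iVar(p)_\nu(v_i)\le J/q,
\end{equation}
\begin{equation}\label{slow}
qA\sum_i\int_{\{\psi>0\}}\psi^2|\nabla v_i|^2\,d\mu\le20J .
\end{equation}
\end{lem}

{\bf Proof.} Choose unconditional $f_m$ with $\|f_m\|_2=1$ and
$(1-20\|f_m\|_p^2)/\cE(f_m)\to A$. As $A>0$, this sequence is bounded in $H^1$. A
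subsequence converges weakly in $H^1$ and strongly in $L^2(\mu)$, and its limit is
a non-zero function giving equality in (\ref{def}). Let $\psi$ be its absolute
value, normalized by $\|\psi\|_p=1$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
-A\,L\psi=\psi-20\psi^{p-1}.
\end{equation}
It holds weakly against unconditional test functions, and hence, by averaging over
signs, against all of $H^1$. Elliptic regularity gives the stated smoothness. The
function $\psi$ may vanish, but $\nabla\psi=0$ wherever it does.

Test (\ref{EL}) against $(\psi+t)^{p-1}$ and let $t\downarrow0$. This gives
\begin{equation}\label{test}
A(p-1)J=E_\mu\psi^{p-1}(\psi-20\psi^{p-1})=1-20E_\nu\psi^{-\eps}.
\end{equation}
Since $p\ge3/2$, we get $J\le2/A$. We also get $E_\nu\psi^{-\eps}\le1/20$, so
$\nu(\phi\le2q)\le e^2/20<1/2$. This proves (\ref{size}).

Testing (\ref{EL}) against $\psi$ gives
$E_\mu\psi(\psi-20\psi^{p-1})=A\cE(\psi)$. Together with (\ref{test}) and
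(\ref{bochner}) this yields
\begin{equation}\label{second}
A\sum_i\cE(\partial_i\psi)\le A\|L\psi\|_2^2=\cE(\psi)-20(p-1)J .
\end{equation}
Apply (\ref{def}) to the unconditional functions $|\partial_i\psi|$ and sum over
$i$. By (\ref{second}),
\[
\sum_i\|\partial_i\psi\|_p^2\ge(p-1)J=J-J/q .
\]
Since $\|\partial_i\psi\|_p^p=E_\nu|v_i|^p$, this is (\ref{rh}).

Finally, let $g\in C_c^\infty$ and $t>0$. Testing (\ref{EL}) against
$g^2/(\psi+t)$ gives
\[
A\,E_\mu\Big|\nabla g-\frac{g\nabla\psi}{\psi+t}\Big|^2
=A\cE(g)-E_\mu\frac{\psi-20\psi^{p-1}}{\psi+t}\,g^2 .
\]
The last fraction is bounded. So by Fatou's lemma the left-hand side is at most
the right-hand side for every $g\in H^1$. Take $g=\partial_i\psi$ and let
$t\downarrow0$. Since $\nabla\partial_i\psi-(\partial_i\psi)v=\psi\nabla v_i$ on
$\{\psi>0\}$, we obtain
\[
A\int_{\{\psi>0\}}\psi^2|\nabla v_i|^2d\mu
\le A\cE(\partial_i\psi)-\|\partial_i\psi\|_2^2+20E_\nu v_i^2 .
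\]
By (\ref{second}), the sum of the right-hand sides is at most $20\eps J$. This
proves (\ref{slow}). $\Box$

\bigskip

We also need E.~Milman's theorem that concentration implies isoperimetry for
log-concave measures \cite[Theorem 1.1]{M}, in the following form. Suppose that
$w$ is continuous and increasing on $[1,\infty)$, and that
\begin{equation}\label{conc}
\mu(H)\ge1/2\ \Longrightarrow\ \mu({\rm dist}(x,H)>w(s))\le e^{-s}
\quad\mbox{for all }s\ge1 .
\end{equation}
Then every set of measure $e^{-t}$, $t\ge2$, has boundary measure at least
$c\,te^{-t}/w(t+1)$. By the co-area inequality, for $s\ge2$ and every bounded
locally Lipschitz $f\ge0$ with $\mu(f>0)\le e^{-s}$,
\begin{equation}\label{milman}
E_\mu f\le K\sup_{t\ge s}\frac{w(t+1)}{t}\;E_\mu|\nabla f| .
\end{equation}
Log-concavity is preserved by linear maps. So the distance in (\ref{conc}) may be
taken in any Hilbertian norm, provided that $\nabla f$ is measured in the dual
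norm.

\begin{lem}\label{aniso}
Let $\mu$ be regular, unconditional and log-concave. Let $j\ge q\ge2$,
$\theta\ge1$ and $|S|\le\theta j$. If $f\ge0$ is bounded and locally Lipschitz,
and $\mu(f>0)\le e^{-j}$, then
\[
E_\mu f\le K\sqrt{u(q)}\;
E_\mu\big(\theta|\nabla f|+\sqrt B\,|(\nabla f)_{S^c}|\big).
\]
\end{lem}

{\bf Proof.} Let $\mu(H)\ge1/2$ and $s\ge1$. Put $m=s+j$ and
\[
T=\{|x_S|\le10e\,\sigma(2\theta m)\}.
\]
Then $\mu(T^c)\le e^{-2m}$ by Lemma \ref{elem}(a), and $|x_S|\le K\theta\omega(m)$
on $T$.

The Euclidean distance $h$ from $H\cap T$ vanishes on a set of measure at least
$1/4$, so $E_\mu h\le4\|h-E_\mu h\|_1$. Lemma \ref{herbst}, used with both $k$ and
$q$ equal to $m$, gives $\|h\|_m\le10\sqrt B\,\omega(m)$. Hence, outside a set of
measure $e^{-2m}+e^{-m}\le e^{-s}$, every $x$ admits $y\in H$ with
\[
|(x-y)_S|\le K\theta\,\omega(m),\qquad|(x-y)_{S^c}|\le K\sqrt B\,\omega(m).
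\]
So (\ref{conc}) holds with $w(s)=K\omega(s+j)$ for the norm
$(|z_S|^2/\theta^2+|z_{S^c}|^2/B)^{1/2}$. By (\ref{mono}),
$w(t+1)/t\le K\sqrt{u(q)}$ for $t\ge j$. It remains to apply (\ref{milman}).
$\Box$

\bigskip

{\bf Proof of Proposition \ref{core}.} We keep the notation of Lemma
\ref{extremal} and put $\ell=\sqrt{qA}$ and $\alpha=\eta e^{-2-2/\eta}$. If
$\ell\le K_\eta\sigma(2)$, then $A\le K_\eta u(q)$ and there is nothing to prove.
We may therefore assume that
\begin{equation}\label{large}
2\exp\Big(-\frac{\sqrt\eta\,\ell}{2\sigma(2)}\Big)\le\frac\alpha2 .
\end{equation}
We will show that on $\{\phi\le j\}$ the vector $v$ lies, up to a small error, in
a fixed coordinate subspace of dimension at most $K_\eta j$. Lemma \ref{aniso}
then finishes the proof. Consider the events
\[
Z_i=\{\ell|v_i|>1\}\cup\{|x_i|>\sqrt\eta\,\ell\}.
\]

{\bf Step 1.} {\em The derivative $v_i$ lives mostly on $Z_i$.} Let
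$\tau(t)=\max(-1,\min(t,1))$. Define
\[
g_i=\min(\phi,1)\,\psi^{p/2}\,\tau(\ell v_i)\quad\mbox{on }\{\psi>1\},
\]
and $g_i=0$ elsewhere. This function is locally Lipschitz and odd in $x_i$, and
almost everywhere
\[
|\partial_ig_i|\le\one_{\{\psi>1\}}\psi^{p/2}\big(2|v_i|+\ell|\partial_iv_i|\big).
\]
As $\psi^p\le\psi^2$ on $\{\psi>1\}$, inequality (\ref{slow}) gives
$\sum_iE_\mu(\partial_ig_i)^2\le8J+40J$. On $\{\phi\ge1\}\setminus Z_i$ we have
$(g_i/x_i)^2\ge\psi^pv_i^2/\eta$. Hence, by Lemma \ref{elem}(b),
\begin{equation}\label{step1}
\sum_iE_\nu v_i^2\one_{\{\phi\ge1\}\setminus Z_i}\le192\,\eta J .
\end{equation}

{\bf Step 2.} {\em Few of the events $Z_i$ are likely.} For integers $j\ge q$ put
\[
S_j=\{i:\nu(Z_i\cap\{\phi\le j\})>\alpha\},\qquad
N(x)=\#\{i\in S_j:|x_i|>\sqrt\eta\,\ell\}.
\]
By Lemma \ref{elem}(c) and (\ref{large}), the number $\Lambda=\log E_\mu e^N$
satisfies $0\le\Lambda\le\alpha|S_j|/2$. Integrate the inequality
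$yz\le y\log y+e^{z-1}$ with respect to $\mu$, taking
$y=\psi^p\one_{\{\phi\le j\}}\le e^{2j}$ and $z=N-\Lambda$. We get
\[
E_\nu N\one_{\{\phi\le j\}}\le2j+1+\Lambda .
\]
Moreover $\sum_i\nu(\ell|v_i|>1)\le\ell^2J\le2q$ by (\ref{size}). Therefore
$\alpha|S_j|\le2q+2j+1+\alpha|S_j|/2$, and so
\begin{equation}\label{step2}
|S_j|\le10j/\alpha .
\end{equation}

{\bf Step 3.} {\em The other coordinates carry little of $v$.} Let $F_i$ be the
union of the sets $Z_i\cap\{\phi\le j\}$ over those $j\ge q$ for which
$i\notin S_j$. These sets increase with $j$ and have $\nu$-measure at most
$\alpha$, so $\nu(F_i)\le\alpha$. Lemma \ref{G}(b) and (\ref{rh}) give
\[
\sum_iE_\nu v_i^2\one_{F_i}\le3\eta J .
\]
For $j\ge q$ let $U_j=\{j<\phi\le j+1\}$. If $i\notin S_{j+1}$, then
$U_j\cap Z_i\subset F_i$. The sets $U_j$ are disjoint, so by (\ref{step1})
\begin{equation}\label{step3}
\sum_{j\ge q}E_\nu|v_{S_{j+1}^c}|^2\one_{U_j}\le195\,\eta J .
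\end{equation}

{\bf Step 4.} {\em Conclusion.} For $j\ge q$ let
\[
f_j=\min(\psi^p,e^{p(j+1)})-\min(\psi^p,e^{pj}).
\]
Then $\mu(f_j>0)\le e^{-j}$, and $\nabla f_j=p\psi^pv\one_{U_j}$ almost
everywhere. By (\ref{step2}), Lemma \ref{aniso} applies to $f_j$ with $S=S_{j+1}$
and $\theta=20/\alpha$.

The sum $\sum_{j\ge q}f_j=(\psi^p-e^{pq})_+$ is at least $\psi^p/2$ on
$\{\phi>2q\}$. By (\ref{size}) its $\mu$-integral is at least $1/4$. Summing the
inequalities of Lemma \ref{aniso} over $j$, and using the Cauchy--Schwarz
inequality and (\ref{step3}), we obtain
\[
\frac14\le K\sqrt{u(q)}\,\big(\theta+\sqrt{\eta B}\big)\sqrt J .
\]
Since $J\le2/A$, this gives $A\le K(\theta^2+\eta B)u(q)$. The number $\theta$
depends only on $\eta$. $\Box$

\bigskip

Without symmetry we lose a logarithm of the dimension.

\begin{thm}\label{general}
For every log-concave probability measure $\mu$ on $\R^n$ and every $p\in[1,2)$,
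\[
\frac14\,u(q)\le C_p\le Ku(q)+K\sigma(2)^2\min\big(1,(2-p)\log(n+1)\big).
\]
In particular, in the notation of Corollary \ref{Ia}, $\mu$ satisfies $I(a)$ with
constant $Kb^2\log^a(n+1)$.
\end{thm}

Unlike Theorem \ref{main}, this result depends on recent work. Let $X$ be a
centered log-concave vector in $\R^n$, let $\Gamma$ be a standard Gaussian vector,
and let $N$ be a seminorm. Put $\kappa=\sigma(2)\sqrt{\log(n+1)}$. We use four
facts.
\begin{itemize}
\item[(i)] $C_1\le K\sigma(2)^2$, see \cite{BKL}.
\item[(ii)] If $E\exp(\langle X,\theta\rangle^2/\gamma^2)\le2$ for all unit
vectors $\theta$, then the law of $X$ satisfies the logarithmic Sobolev inequality
with constant $K\gamma^2$, see \cite{OA}.
\item[(iii)] $\|N(X)\|_k\le EN(X)+K\sup\|\langle X,\theta\rangle\|_k$ for
$k\ge1$, where the supremum is over all $\theta$ with
$|\langle\cdot,\theta\rangle|\le N$, see \cite{Z}.
\item[(iv)] $EN(X)\le K\kappa\,EN(\Gamma)$. For isotropic $X$, Eldan and Lehec
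\cite{EL} proved this with an extra factor $\tau_n$, the supremum of the
Hilbert--Schmidt norms of $E\langle Y,\theta\rangle Y\otimes Y$ over isotropic
log-concave $Y$ and unit $\theta$. This factor is bounded, by \cite{Le} or by (i).
The general case follows by a linear change of variables and comparison of
Gaussian vectors.
\end{itemize}

\begin{lem}\label{cut}
Let $\mu$ be centered and log-concave, and let $s\ge1$. There is a closed convex
set $W$ with $\mu(W)\ge1-e^{-2s}$ such that $\mu(\cdot\,|\,W)$ satisfies the
logarithmic Sobolev inequality with constant $K(\beta(s)+\kappa)^2$.
\end{lem}

{\bf Proof.} Let $\gamma=K_0(\beta(s)+\kappa)$, where $K_0\ge2$ is a large
universal constant. Put $W_0=\R^n$. Given $W_{m-1}$, look for a unit vector
$\theta_m$ and an integer $k_m\ge s$, as small as possible, such that
\[
\mu\big(W_{m-1}\cap\{\langle x,\theta_m\rangle>\gamma\sqrt{k_m}\}\big)>e^{-k_m}.
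\]
If there are none, stop. Otherwise remove this set from $W_{m-1}$ to obtain $W_m$.
The removed sets are disjoint, so each value $k$ occurs at most $e^k$ times.
Consequently $W=\bigcap_mW_m$ satisfies
\begin{equation}\label{tail}
\mu\big(W\cap\{\langle x,\theta\rangle>\gamma\sqrt k\}\big)\le e^{-k}
\end{equation}
for all unit vectors $\theta$ and all integers $k\ge s$.

Consider the seminorm $N(x)=\sup_m|\langle x,\theta_m\rangle|/\sqrt{k_m}$, with
$N=0$ if nothing was removed. We have
$P(N(\Gamma)>t)\le2\sum_{k\ge1}e^{k-kt^2/2}$, so $EN(\Gamma)\le K$, whatever the
value of $K_0$. Since $N(x)\le|x|/\sqrt s$, facts (iii) and (iv) give
\[
\|N\|_{2s}\le K\kappa+K\sigma(2s)/\sqrt s\le\gamma/e
\]
when $K_0$ is large enough. As $\{N\le\gamma\}\subset W$, we get
$\mu(W)\ge1-e^{-2s}$.

Let $Y$ have law $\mu(\cdot\,|\,W)$. For all unit vectors $\theta$ and all
integers $k\ge1$,
\[
P(|\langle Y,\theta\rangle|>e\gamma\sqrt k)\le4e^{-k}.
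\]
For $k\ge s$ this follows from (\ref{tail}). For $k<s$ it follows from
$\|\langle Y,\theta\rangle\|_k\le2\beta(s)\sqrt k$. Thus (ii) applies to $Y-EY$
with parameter $K\gamma$. $\Box$

\bigskip

{\bf Proof of Theorem \ref{general}.} We may assume that $\mu$ is regular and
centered. Let $\mu(H)\ge1/2$ and $s\ge1$, and take $W$ from Lemma \ref{cut}. Then
$\mu(H\,|\,W)\ge1/4$. By Herbst's argument for $\mu(\cdot\,|\,W)$, the points
whose distance from $H$ exceeds $w(s)=K\sqrt s\,(\beta(s)+\kappa)$ have
conditional measure at most $e^{-2s}$. Their $\mu$-measure is at most
$2e^{-2s}\le e^{-s}$, so (\ref{conc}) holds.

Applying (\ref{milman}) to squares of functions, we get
\[
D(j)\le K(u(j)+\kappa^2/j)\quad\mbox{for }j\ge2 .
\]
Fact (i) gives $D(1)\le2C_1\le Ku(1)$. By Lemma \ref{G}(a) and (\ref{sup}) we
conclude that $C_p\le K(u(q)+\eps\kappa^2)$. Also $C_p\le C_1\le K\sigma(2)^2$,
and the upper bound follows. The lower bound is contained in Lemma \ref{herbst}.
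For the last assertion use $\min(1,t)\le t^a$ and $\sigma(2)\le2b$. $\Box$

\bigskip

We close with the question that we could not answer: does $C_p\le Ku(q)$ hold for
every log-concave measure? Theorem \ref{general} gives this when $q$ is bounded,
and also when $\beta(q)^2\ge\sigma(2)^2\log(n+1)$. In particular, it gives
$C_p\le Kb^2(2-p)^a$ as soon as $q^{1-a}\ge\log(n+1)$. For $0<a<1$ and the
remaining values of $p$, the logarithm can be removed for unconditional measures
by Theorem \ref{main}, but we have not removed it in general.

Apart from the restriction to unconditional test functions, Lemma \ref{extremal}
makes no use of symmetry. The obstacle lies in Steps 1 and 2. There Hardy's
inequality ties each direction in which $v$ varies slowly to a large value of one
fixed coordinate, and we know of no substitute for this in general.

\begin{rem}
Barthe and Strzelecki \cite{BS} proved that $I(a)$, for $0<a<1$, implies a
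modified logarithmic Sobolev inequality and two-level concentration for all powers
of the measure, with constants depending only on $a$ and on the constant in
$I(a)$. By Corollary \ref{Ia}, these conclusions hold for every unconditional
log-concave measure with $b<\infty$, with constants depending only on $a$ and $b$.
\end{rem}

\end{document}
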